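\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tT}{\mathsf{T}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\tG}{\mathsf{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\title[Zero-cycles on Enriques surfaces of Lieberman type]{Zero-cycles on Enriques surfaces of Lieberman type: the exact exponent and the $p$-adic Chow group}
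\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be an Enriques surface of Lieberman type attached to a product $A=E_1\times E_2$ of elliptic curves. Jaklitsch showed that $A_0(S)$ is killed by $16$ in characteristic different from $2$ and $3$. We prove that it is killed by $2$ over every field, and that this is optimal for every $S$. Over a $p$-adic field with $p$ odd, and for curves with rational $2$-torsion, we compute $A_0(S)$ and the image of the Albanese kernel of $A$ for all reduction types. We do the same for $p=2$ unless $A$ has potentially good reduction. As an application, Conjecture~(E) holds unconditionally for a two-parameter family of Enriques surfaces over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth projective variety $Y$ over a field $k$, let $A_0(Y)\subset \CH_0(Y)$ be the group of classes of zero-cycles of degree zero, and let $T(Y)\subset A_0(Y)$ be the kernel of the Albanese map. Bloch, Kas and Lieberman \cite{BKL} proved that $A_0(S)=0$ for a complex Enriques surface $S$. Over a field which is not algebraically closed, $A_0(S)$ is a torsion group which need not vanish. One would like to know its exponent in general, and its structure over arithmetic fields.

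We consider these questions for the following surfaces. Let $E_1,E_2$ be elliptic curves over $k$, let $P\in E_1(k)$ and $Q\in E_2(k)$ have order $2$, and put $A=E_1\times E_2$. The involution $\sigma(R_1,R_2)=(-R_1+P,R_2+Q)$ induces a free involution of the Kummer surface $X$ of $A$. The quotient $S$ is an \emph{Enriques surface of Lieberman type}. We write $f:A\dashrightarrow S$ for the quotient map.

Jaklitsch \cite{Jak} studied these surfaces when $E_1$ and $E_2$ have rational $2$-torsion and are not geometrically isogenous. From Gazaki's bound for bielliptic surfaces \cite{Gaz} he deduced that $16A_0(S)=0$ if $\operatorname{char}k\ne2,3$. He then took $k$ to be $p$-adic with $p$ odd, and the curves to be defined over a number field. If both have good reduction, he showed that $A_0(S)\cong\Z/2$. If both have split multiplicative reduction, he gave a criterion for the existence of $P,Q$ such that $f_*T(A)$ pairs nontrivially with $\Br(S)$.

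Two general results also bear on the exponent in characteristic zero. Colliot-Th\'el\`ene's appendix to \cite{Kahn} gives $4A_0(S)=0$ for an Enriques surface with a rational point whose lattice $\Num(\overline S)$ is a permutation Galois module. This applies to our surfaces when $A[2]$ is rational. Kahn's theorem \cite{Kahn} gives $2A_0(S)=0$ when $S$ is defined over an algebraically closed subfield of $k$.

\subsection{Main Results}
We first determine the exponent. There is no hypothesis on the characteristic, on isogenies, or on the $2$-torsion points other than $P$ and $Q$.

\begin{mainthm}\label{thm:A}
Let $S$ be an Enriques surface of Lieberman type over an arbitrary field $k$. Then $2A_0(S_K)=0$ for every field extension $K/k$, and $A_0(S_K)\ne0$ for $K=k(S)$.
\end{mainthm}

In the language of \cite{Kahn}, the torsion order of $S$ over $k$ is exactly $2$. The proof applies the method of ``enough automorphisms'' of Inose and Mizukami \cite{IM} with integral coefficients. That method was used for bidouble covers in \cite{Bauer}, and to bound torsion orders in \cite[\S5]{Stab}. What we show is that $S$ is a bidouble cover whose three intermediate quotients are rational over $k$ itself.

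\subsection*{Results over $p$-adic fields}
Let $k$ be a finite extension of $\Q_p$, with normalized valuation $v$. As in \cite{Jak}, assume that $A[2]$ is rational, and write
\begin{equation}\label{eq:curves}
E_i:\ y_i^2=x_i(x_i-a_i)(x_i-b_i),\qquad P=(0,0),\quad Q=(0,0).
\end{equation}
Order the roots so that $|b_i|\le|a_i|$. We say that $E_i$, with its marked point, has
\[
\text{type }\tT\text{ if }|a_i-b_i|<|16a_i|,\qquad
\text{type }\tN\text{ if }|b_i|<|16a_i|,\qquad
\text{type }\tG\text{ otherwise.}
\]
Type $\tG$ means potentially good reduction. In the other two cases the reduction is potentially multiplicative. The marked point is then \emph{toric}, that is, it corresponds to $-1$ in the Tate uniformization, exactly in type $\tT$. Put
\begin{equation}\label{eq:V}
\gamma=a_1a_2,\qquad V=\langle a_1b_1,\ a_2b_2,\ -\gamma\rangle\subset k^\times/k^{\times2}.
\end{equation}
Let $V^\perp$ be the orthogonal complement of $V$ for the Hilbert symbol. For $p$ odd, let $\eps$ be a unit which is not a square. Evaluating the double cover $X\to S$ on zero-cycles gives a homomorphism $\chi:A_0(S)\to k^\times/k^{\times2}$.

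\begin{mainthm}\label{thm:B}
Assume that $p$ is odd, or that $A$ does not have potentially good reduction. Then there is a split exact sequence
\[
0\longrightarrow f_*T(A)\longrightarrow A_0(S)\xrightarrow{\ \chi\ }V^\perp\cap W\longrightarrow0 .
\]
If $V\ne1$, then $f_*T(A)=0$. The remaining data are as follows, up to interchanging $E_1$ and $E_2$.
\begin{center}\upshape
\begin{tabular}{lllc}
\toprule
types of $E_1,E_2$ & $p$ & $W$ & $f_*T(A)$ if $V=1$\\
\midrule
$\tT$, any & any & $k^\times/k^{\times2}$ & $0$\\
$\tN,\tN$ & any & $\langle\gamma\rangle$ & $\Z/2$\\
$\tN,\tG$ & odd & $\langle\gamma\rangle$ if $v(\gamma)$ is odd, $\langle\eps\rangle$ if not & $\Z/2$\\
$\tN,\tG$ & $2$ & $\delta(C(k))$ & $\Z/2$\\
$\tG,\tG$ & odd & $\langle\gamma\rangle$ if $v(\gamma)$ is odd, $\langle\eps\rangle$ if not & $0$\\
\bottomrule
\end{tabular}
\end{center}
Here $\delta(x,y)=x$ is the $2$-isogeny descent homomorphism of the elliptic curve
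\begin{equation}\label{eq:C}
C:\ y^2=x\bigl(x^2-2a_1(a_2+b_2)x+a_1^2(a_2-b_2)^2\bigr).
\end{equation}
\end{mainthm}

Additive and nonsplit reduction are allowed. The curves may be isogenous, and they need not be defined over a number field. For $p$ odd the theorem shows that $A_0(S)$ has order $1$, $2$ or $4$. For split multiplicative reduction it takes the following form.

\begin{maincor}\label{cor:split}
Let $p$ be any prime, and let $E_1$ and $E_2$ have split multiplicative reduction.
\begin{enumerate}
\item If neither $P$ nor $Q$ is toric, then $A_0(S)=f_*T(A)$. This group is $\Z/2$ if $A[4]$ is rational over $k$, and $0$ otherwise.
\item If $P$ is toric, then $f_*T(A)=0$ and $A_0(S)\cong\langle d\rangle^\perp\ne0$. Here $d=-1$ if $Q$ is toric, and $d=a_2b_2$ if it is not.
\end{enumerate}
\end{maincor}

This contains the criterion of \cite[Theorem 2]{Jak}, whose condition on Brauer groups amounts to the rationality of $A[4]$ in that setting. It also shows that five of the nine Lieberman quotients of $X$ always have $A_0(S)\neq0$, with no extension of $k$. For $p=2$ these five groups have order at least $2^{[k:\Q_2]+1}$.

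It is proposed in \cite{Jak} to use local computations to study Colliot-Th\'el\`ene's Conjecture~(E), which we recall in Section~\ref{sec:app}. Conditional results for Enriques surfaces are given in \cite{BB}. We obtain the following unconditional cases.

\begin{maincor}\label{cor:E}
Let $m,n$ be positive integers such that $m(m+1)$ and $n(n+1)$ are squarefree and $3\mid m(m+1)$. Then Conjecture \textup{(E)} holds for the surface $S/\Q$ attached to
\[
y^2=x(x-m)(x-m-1),\qquad y^2=x(x-n)(x-n-1)
\]
and their points $(0,0)$.
\end{maincor}

\begin{rem}
One local case is not settled here: $p=2$ with both curves of potentially good reduction. In that case we prove only that $\chi$ maps $A_0(S)$ to $V^\perp$, with kernel of order at most $2$, and that $\chi$ is injective and $f_*T(A)=0$ if $V\ne1$ (Proposition~\ref{prop:inj}).
\end{rem}

\subsection{Notation and Conventions}
Varieties are geometrically integral, cohomology is \'etale, and $\overline Y$ is the base change of $Y$ to an algebraic closure. We put $\Br_1(Y)=\ker(\Br(Y)\to\Br(\overline Y))$. For elements of a field, $c\equiv d$ means that $c$ and $d$ are nonzero and $c/d$ is a square. Quaternion symbols $(c,d)$ are written additively. Over a $p$-adic field we regard them as elements of $\Z/2$.

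\section{Enriques Surfaces of Lieberman Type and the Exponent of $A_0$}

In this section $k$ is an arbitrary field.

\subsection{Chow Groups}
Let $Y$ be a smooth projective variety. We use three standard facts.

First, every zero-cycle on $Y$ is rationally equivalent to one supported in a given dense open set. To move a closed point, take a curve which is regular at that point and meets the open set, and work on its normalization.

Second, correspondences act on $\CH_0$, and $\CH_0$ is a birational invariant \cite[\S16.1]{Ful}.

Third, evaluation at closed points followed by corestriction defines a pairing
\[
\CH_0(Y)\times H^1(Y,\Z/2)\longrightarrow H^1(k,\Z/2).
\]
It respects rational equivalence because $H^1(\PP^1_k,\Z/2)=H^1(k,\Z/2)$.

\begin{lem}\label{lem:three}
Let $Y$ be a smooth projective surface. Suppose that $\{1,g_1,g_2,g_3\}\cong(\Z/2)^2$ is a group of $k$-automorphisms of $k(Y)$, and that each $k(Y)^{g_j}$ is purely transcendental over $k$. Then $2A_0(Y)=0$.
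\end{lem}

\begin{proof}
Choose a dense open set $U\subset Y$ on which the group acts regularly and freely, so small that each $U/g_j$ is isomorphic to an open subset of $\PP^2$. Let $\pi_j:U\to U/g_j$ be the quotient map, which is finite \'etale. The closure of its graph is a correspondence. It induces a homomorphism $\CH_0(\PP^2)\to\CH_0(Y)$ which is given by $\pi_j^*$ on cycles supported in $U/g_j$.

Let $z$ be any zero-cycle of degree $0$ supported in $U$. Since $A_0(\PP^2)=0$, the cycle $z+g_jz=\pi_j^*\pi_{j*}z$ is rationally equivalent to $0$ on $Y$. Hence
\[
z\sim-g_1z\sim g_2g_1z=g_3z\sim-z .
\]
Every class in $A_0(Y)$ is represented by such a cycle $z$.
\end{proof}

\subsection{Three Rational Quotients}
Let $\iota_i$ be negation on the factor $E_i$ of $A$, and let $\tau_1,\tau_2$ be the translations by $P,Q$. These four involutions generate a group $\Gamma\cong(\Z/2)^4$. Put $\iota=\iota_1\iota_2$. Then $\sigma=\iota_1\tau_1\tau_2$, and
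\[
H=\langle\iota,\sigma\rangle=\{1,\ \iota_1\iota_2,\ \iota_1\tau_1\tau_2,\ \iota_2\tau_1\tau_2\}
\]
is symmetric in the two curves. We have $k(X)=k(A)^\iota$ and $k(S)=k(A)^H$. In this section we use only that $S$ is a smooth projective model of $A/H$, and in characteristic $2$ this may be taken as the definition of $S$.

The group $\Gamma/H\cong(\Z/2)^2$ acts faithfully on $k(S)$. Its nontrivial elements are the classes of $\tau_1$, $\tau_2$ and $\tau_1\tau_2$.

\begin{prop}\label{prop:rational}
The fixed field in $k(S)$ of each of these three involutions is purely transcendental over $k$.
\end{prop}

\begin{proof}
We have $\langle H,\tau_1\rangle=\langle\tau_1,\iota_2\tau_2,\iota\rangle$. The quotient of $A$ by the first two generators is $E_1'\times B$, where $E_1'=E_1/\langle P\rangle$ and $B=E_2/\iota_2\tau_2$. The curve $B$ is the projective line $|(O)+(Q)|$. The involution $\iota$ acts by $-1$ on $E_1'$, and its action on $B$ fixes the image of $O$. So the generic fibre of
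\[
(E_1'\times B)/\iota\longrightarrow E_1'/\{\pm1\}\cong\PP^1
\]
is a form of $\PP^1$ with a rational point. This proves the claim for $\tau_1$, and by symmetry for $\tau_2$.

Next, $\langle H,\tau_1\tau_2\rangle=\langle\iota_1,\iota_2,\tau_1\tau_2\rangle$. Choose a coordinate $x_i$ on $E_i/\iota_i\cong\PP^1$ which is $\infty$ at the origin and $0$ at the marked point. Since $\tau_i$ exchanges these two points, it acts by $x_i\mapsto c_i/x_i$ for some $c_i\in k^\times$. Let $F$ be the subfield of $k(x_1,x_2)$ fixed by $\tau_1\tau_2$. Then $1,x_2$ is a basis of $k(x_1,x_2)$ over $F$, so
\[
x_1=\lambda x_2+\mu\qquad\text{with }\lambda,\mu\in F.
\]
Neither $x_1$ nor $x_1/x_2$ lies in $F$, so $\lambda\mu\ne0$. Taking norms to $F$ gives
\[
c_1=c_2\lambda^2+\lambda\mu\,(x_2+c_2/x_2)+\mu^2 .
\]
Thus $k(x_1,x_2)=k(\lambda,\mu)(x_2)$ has degree at most $2$ over $k(\lambda,\mu)$. It follows that $F=k(\lambda,\mu)$.
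\end{proof}

\subsection{The Exponent}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Proposition~\ref{prop:rational} and Lemma~\ref{lem:three} over $K$. This gives $2A_0(S_K)=0$.

Since $P$ and $Q$ are nonzero, $\sigma(R)\ne\pm R$ for every geometric point $R$ of $A$. Hence $A/\iota\to A/H$ is an \'etale double cover of a proper variety. The extension $k(X)/k(S)$ is therefore unramified at every divisor of $S$, and by purity it defines a class $\chi\in H^1(S,\Z/2)$. By the Lang--Nishimura lemma, $S$ has a $k$-point $o$. Let $K=k(S)$ and let $\eta\in S(K)$ be the generic point. The class $\chi(o)$ comes from $H^1(k,\Z/2)$. The class $\chi(\eta)$ does not, because $A/\iota$ is geometrically integral. So $[\eta]-[o]$ is nonzero in $A_0(S_K)$.
\end{proof}

\section{The Brauer Group}\label{sec:brauer}

In this section $k$ has characteristic $0$, the curves are given by \eqref{eq:curves}, and $\gamma$ and $V$ are defined by \eqref{eq:V}. Put
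\[
w_i=y_i/x_i,\qquad z_i=x_i-a_ib_i/x_i,\qquad t_i=w_i^2=x_i+a_ib_i/x_i-a_i-b_i .
\]
Then $k(E_i)=k(w_i,z_i)$ and $z_i^2=h_i(t_i)$, where
\begin{equation}\label{eq:h}
h_i(t)=(t+a_i+b_i)^2-4a_ib_i=(t-a_i+b_i)^2+4a_it .
\end{equation}
The roots $r_i,r_i'$ of $h_i$ are $-a_i(1\pm\sqrt{b_i/a_i})^2$. They are distinct and nonzero. If $a_ib_i\equiv1$, they lie in $k$ and $r_i\equiv r_i'\equiv-a_i$. The two expressions in \eqref{eq:h} show that, over any extension of $k$ and whenever $th_i(t)\neq0$,
\begin{equation}\label{eq:norms}
(h_i(t),a_ib_i)=0,\qquad (h_i(t),-a_it)=0 .
\end{equation}

On $(w_1,z_1,w_2,z_2)$ the involution $\iota$ acts by the signs $(-,+,-,+)$, and $\sigma$ acts by the signs $(+,-,-,-)$. Therefore
\[
k(S)=k(t_1,t_2)(z_1z_2,\ w_1w_2z_1),\qquad k(X)=k(S)(z_1).
\]
Let $U\subset S$ be the open set where $t_1,t_2$ are finite and $t_1t_2h_1(t_1)h_2(t_2)\ne0$. Let $\chi\in H^1(S,\mu_2)$ be the class of $X\to S$. For a field $L\supset k$, a pair $(t_1,t_2)\in L\times L$ comes from a point $M\in U(L)$ if and only if
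\begin{equation}\label{eq:points}
h_1(t_1)\equiv h_2(t_2)\equiv t_1t_2 .
\end{equation}
In that case $\chi(M)$ is this common square class.

Let $S^\circ=(A\setminus A[2])/H\subset S$. The map $A\setminus A[2]\to S^\circ$ is \'etale. The complement of $S^\circ$ consists of eight disjoint exceptional curves, each isomorphic to $\PP^1_k$. The function $w_i$ has a zero or a pole at every point of $E_i[2]$, so $t_1$ and $t_2$ have nonzero valuation along each exceptional curve. Fix a $k$-point $o$ on the exceptional curve lying over the origin of $A$. This curve lifts to $X$ over $k$, so $\chi(o)=1$.

We recall that $\Br(\overline S)\cong\Z/2$, and that $\Pic(\overline S)\cong\Z^{10}\oplus\Z/2$ with torsion subgroup generated by $K_S$ \cite[Chapter 1]{CDL}. For geometrically non-isogenous curves, the criterion in part (2) below is due to Jaklitsch \cite[\S3]{Jak}, building on \cite{SZ}. Over an algebraically closed field, the pullback of the nonzero class to $A$ was determined for all curves by Huryn and Newman \cite[\S2]{HN}. That pullback can vanish for isogenous curves, so we argue on $S$ itself.

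\begin{prop}\label{prop:brauer}\leavevmode
\begin{enumerate}
\item The classes $(c,\chi)$ with $c\in k^\times$ generate $\Br_1(S)/\Br(k)$. They vanish for $c\in V$.
\item We have $\Br(S)\ne\Br_1(S)$ if and only if $V=1$. In that case, for any roots $r_i$ of $h_i$, the class
\[
\alpha=(u_1,u_2),\qquad u_i=1-t_i/r_i,
\]
lies in $\Br(S)$ and generates $\Br(S)/\Br_1(S)$. It vanishes at $o$, and its image in $\Br(k(A))$ is $(a_1x_1,a_2x_2)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: algebraic classes.}
The eight exceptional curves, a fibre of $t_1$ and a fibre of $t_2$ are defined over $k$ and have a nondegenerate intersection matrix. So the Galois group acts trivially on the rank $10$ lattice $\Num(\overline S)$, and $H^1(k,\Num(\overline S))=0$. The map
\[
\kappa:k^\times/k^{\times2}=H^1(k,\langle K_S\rangle)\longrightarrow H^1(k,\Pic(\overline S))
\]
is therefore surjective. The injection $\Br_1(S)/\Br(k)\to H^1(k,\Pic(\overline S))$ sends $(c,\chi)$ to $\kappa(c)$ by \cite[Theorem 4.1.1]{Sko}. This proves the first assertion of (1).

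By \eqref{eq:norms} and \eqref{eq:points}, in $\Br(k(S))$ we have $(\chi,a_ib_i)=0$ and
\[
0=(\chi,-a_1t_1)+(\chi,-a_2t_2)=(\chi,\gamma\chi)=(\chi,-\gamma).
\]
This proves the second assertion, and shows that $V\subset\ker\kappa$.

\emph{Step 2: a transcendental class forces $V=1$.}
Let $\beta\in\Br(S)$ be nonzero on $\overline S$. After taking an odd multiple, its order $N$ is a power of $2$. Lift $\beta$ to $H^2(S,\mu_N)$. Cup product with the lift defines a Galois-invariant homomorphism
\[
\varphi:\Pic(\overline S)\longrightarrow H^4(\overline S,\mu_N^{\otimes2})=\Z/N .
\]
The class of $K_S$ in $H^2(\overline S,\mu_N)$ is nonzero. By Poincar\'e duality its orthogonal complement is a proper subgroup. It contains the index $2$ subgroup $\Pic(\overline S)/N$, and hence equals it. Thus $\varphi(K_S)\ne0$. Then $\varphi_*\circ\kappa$ is the natural map $H^1(k,\Z/2)\to H^1(k,\Z/N)$, which is injective. So $V=1$.

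\emph{Step 3: if $V=1$, then $\alpha$ is unramified.}
Now $r_i\in k$ and $r_1r_2\equiv-1$. Write $r_i=-a_i-b_i+2\rho_i$ with $\rho_i^2=a_ib_i$. Then $t_i-r_i=(x_i-\rho_i)^2/x_i$, so $u_i\equiv a_ix_i$ in $k(A)$. This gives the formula for the pullback of $\alpha$. The divisor of $x_i$ on $A$ is divisible by $2$, and so the same holds for the divisor of $u_i$ on $S^\circ$. Hence $u_i$ defines a class in $H^1(S^\circ,\mu_2)$, and $\alpha\in\Br(S^\circ)$.

Consider the completion of $k(S)$ along an exceptional curve. If some $t_i$ has positive valuation, then $u_i$ is a square in it. Otherwise both $t_i$ have negative valuation. Then $u_i\equiv-r_it_i$ and $t_1t_2\equiv h_1(t_1)\equiv1$, so $u_2\equiv-u_1$. In both cases $\alpha$ vanishes in the completion. By purity $\alpha\in\Br(S)$, and it restricts to zero on each exceptional curve. In particular $\alpha(o)=0$.

\emph{Step 4: $\alpha$ is nonzero on $\overline S$.}
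We may assume that $k$ is algebraically closed. Since $H^1(\PP^1,\Z/2)=0$, the Gysin sequence shows that $u_1\cup u_2\in H^2(S^\circ,\Z/2)$ extends to a class $\tilde\alpha\in H^2(S,\Z/2)$. This class lifts $\alpha$.

The fibres of $t_1$ over $r_1$ and $r_1'$ are double curves $2F$ and $2F'$ contained in $S^\circ$. Indeed, their preimages in $A$ consist of the curves $\{R\}\times E_2$ with $2R=P$, each with multiplicity two. Both $F$ and $F'$ are isomorphic to $E_2/\langle Q\rangle$, which has the equation $(w_2z_2)^2=t_2h_2(t_2)$. If $\alpha$ were zero, $\tilde\alpha$ would be the class of a divisor. It would then have the same degree in $\Z/2$ on $F$ and on $F'$, since these curves are numerically equivalent.

On $F'$ the function $u_1$ is a nonzero constant, so the degree is $0$. To restrict to $F$, note that
\[
u_1\equiv h_1(t_1)/(t_1-r_1')\equiv t_1t_2/(t_1-r_1')
\]
in $k(S)$. So $u_1$ and $u_2$ restrict to the classes of $t_2$ and $t_2-r_2$ in $H^1(F,\Z/2)$. These classes are nonzero and distinct, and on an elliptic curve this implies that their cup product is nonzero. The degree on $F$ is therefore $1$, and $\alpha\neq0$.
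\end{proof}

\section{The Chow Group over $p$-adic Fields}

From now on $k$ is a finite extension of $\Q_p$ with uniformizer $\pi$, and $L$ denotes a finite extension of $k$ with normalized valuation $v_L$. We often use that $1+x$ is a square in $L$ if $x\in L$ and $|x|<|4|$.

\subsection{The Brauer--Manin Pairing}
We use the following theorem of Saito \cite{Saito}, in the form stated in \cite[\S2]{CT}. It includes the $p$-primary torsion.

\begin{thm}\label{thm:saito}
Let $Y$ be a smooth projective surface over a $p$-adic field. Suppose that $H^2(Y,\mathcal O_Y)=0$ and that the Albanese variety of $Y$ has good reduction. Then the pairing $A_0(Y)_{\mathrm{tors}}\times\Br(Y)\to\Q/\Z$ has trivial left kernel.
\end{thm}

Put $\Sigma=\chi(A_0(S))$, and write $\ker\chi$ for the kernel of $\chi$ on $A_0(S)$. The map $f_*$ is defined through the blow-up $\tilde A$ of $A$ along $A[2]$, using $A_0(\tilde A)\cong A_0(A)$.

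\begin{prop}\label{prop:inj}
The following hold for all $p$ and all types.
\begin{enumerate}
\item The group $\Sigma$ is generated by the classes $N_{L/k}\chi(M)$ with $L/k$ finite and $M\in U(L)$. It is contained in $V^\perp$.
\item We have $f_*T(A)\subset\ker\chi$. If $V\ne1$, then $\ker\chi=0$. If $V=1$, then pairing with $\alpha$ embeds $\ker\chi$ in $\Z/2$.
\end{enumerate}
\end{prop}

\begin{proof}
The closed points of $U$ generate $\CH_0(S)$, and $\chi(o)=1$. This gives the generators of $\Sigma$. By the projection formula, a zero-cycle $z$ pairs with $(c,\chi)$ to give the Hilbert symbol $(c,\chi(z))$. Hence $\Sigma\subset V^\perp$, and $\ker\chi$ is orthogonal to $\Br_1(S)$, by Proposition~\ref{prop:brauer}(1).

The morphism $\tilde A\to S$ factors through $X$, so $f_*T(A)\subset\ker\chi$. Finally, $A_0(S)$ is torsion by Theorem~\ref{thm:A}, and the Albanese variety of $S$ is zero. The remaining assertions follow from Theorem~\ref{thm:saito} and Proposition~\ref{prop:brauer}(2).
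\end{proof}

It remains to study the solutions of \eqref{eq:points} over the fields $L$.

\subsection{The Three Types}
In this subsection we consider one curve $E$ and drop the index $i$. Recall that $|b|\le|a|$. We have
\[
c_4=16(a^2-ab+b^2),\qquad c_6=32(a+b)(2a-b)(a-2b),\qquad j=\frac{2^8(a^2-ab+b^2)^3}{a^2b^2(a-b)^2}.
\]
Let $\theta=\min(|b|,|a-b|)$. If $\theta=|a|$, then $|j|\le1$. If $\theta<|a|$, then $|j|=(|16a|/\theta)^2$. So $E$ has type $\tG$ exactly when it has potentially good reduction. On a Tate curve with parameter $q$, the two points of order $2$ with the closest $x$-coordinates are $\pm\sqrt q$. So the marked point is toric exactly in type $\tT$.

When $|j|>1$, the reduction is split multiplicative if and only if $-c_4/c_6$ is a square \cite[Theorem V.5.3]{Sil}. By the formulas above, this condition reads
\begin{equation}\label{eq:split}
a\equiv1\ \text{ in type }\tT,\qquad a\equiv-1\ \text{ in type }\tN .
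\end{equation}

\begin{lem}\label{lem:values}\leavevmode
\begin{enumerate}
\item If $c\in k^\times$ and $(c,ab)=0$, there is $t\in k^\times$ with $h(t)\equiv c$. If $ab\equiv1$, we may take $t\equiv-a$.
\item Let $E$ have type $\tN$. If $t\in L^\times$ and $h(t)$ is not a square in $L$, then $t\equiv-a$ in $L$.
\item Let $E$ have type $\tG$, with $p$ odd. If $t\in L^\times$ and $v_L(h(t))$ is odd, then $|t|=|a|$.
\item Let $E$ have type $\tG$, with $p$ odd, and let $d\in k$ be a unit. For every unramified extension $L/k$ of large enough degree, there is $t\in L$ with $t\equiv ad$ and $h(t)\equiv\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The smooth conic $(t+a+b)^2-4ab=cy^2$ has infinitely many $k$-points. If $ab\equiv1$, then $h$ maps every neighbourhood in $k$ of its simple root $r\equiv-a$ onto a neighbourhood of $0$.

(2) Suppose that $t\not\equiv-a$. Then $-t/a=1-(t+a)/a$ is not a square, so $|t+a|\ge|4a|>|b|$. Hence
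\[
\left|\frac{4ab}{(t+a+b)^2}\right|\le\left|\frac{b}{4a}\right|<|4| ,
\]
and $h(t)$ is a square by \eqref{eq:h}.

(3) Here $|a|=|b|=|a-b|$. The polynomial $g(s)=h(as)/a^2$ is monic with integral coefficients, and its constant term and discriminant are units. So $v_L(g(s))$ is $0$ if $|s|<1$, and is $2v_L(s)$ if $|s|>1$.

(4) The reduction of $g(dx^2)$ is a separable quartic. The curve $g(dx^2)=\eps y^2$ over the residue field is therefore geometrically integral. By the Weil bound it has a point with $xy\ne0$ over every large enough finite extension. Lift this point by Hensel's lemma and take $t=adx^2$.
\end{proof}

\subsection{The Case of a Toric Point}

\begin{prop}\label{prop:toric}
If $E_1$ has type $\tT$, then $\chi:A_0(S)\to V^\perp$ is an isomorphism.
\end{prop}

\begin{proof}
We can write $b_1/a_1=\lambda^2$ with $\lambda\in k$ and $|\lambda-1|\le|8\pi|$. Label the roots of $h_1$ as $r_1=-a_1(1+\lambda)^2$ and $r_1'=-a_1(1-\lambda)^2$. Then
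\begin{equation}\label{eq:gap}
|r_1'/r_1|\le|4\pi|^2 .
\end{equation}

\emph{Surjectivity.}
Represent a given class of $V^\perp$ by an element $c\ne\pm1$ of valuation $0$ or $1$. By Lemma~\ref{lem:values}(1), choose $t_2\in k^\times$ with $h_2(t_2)\equiv c$. Put $d=-a_1ct_2$. By \eqref{eq:norms} and the assumption on $c$,
\[
(c,d)=(c,-c)+(c,-\gamma)+(c,-a_2t_2)=0 .
\]
So there is $s\in k$ with $s\equiv d$ and $1-s\equiv c$.

We can arrange that $|s|\le|4\pi|^{-1}$. Indeed, if this fails, then $1-1/s$ is a square, so $d\equiv-c$. We then replace $s$ by $-(1-c)^2/(4c)$. This element satisfies the bound and has $1-s=(1+c)^2/(4c)$.

Put $t_1=r_1's$. By \eqref{eq:gap}, $1-t_1/r_1$ is a square. Therefore
\[
h_1(t_1)=r_1r_1'(1-t_1/r_1)(1-s)\equiv c,\qquad t_1t_2\equiv-a_1dt_2\equiv c .
\]
By \eqref{eq:points} there is $M\in U(k)$ with $\chi(M)=c$.

\emph{Injectivity.}
By Proposition~\ref{prop:inj} we may assume $V=1$, and it suffices to show that $\alpha(M)=0$ for all $L$ and all $M\in U(L)$. We define $\alpha$ using the root $r_1$ chosen above. By \eqref{eq:gap}, either $|t_1/r_1|<|4|$ or $|r_1'/t_1|<|4|$ at $M$. In the first case $u_1$ is a square. In the second case
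\[
t_1t_2\equiv h_1(t_1)=-r_1u_1t_1(1-r_1'/t_1)\equiv-r_1u_1t_1 .
\]
Since $r_1r_2\equiv-1$, this gives $u_1\equiv t_2/r_2$. So $\alpha(M)=(t_2/r_2,1-t_2/r_2)=0$.
\end{proof}

\subsection{The Case of No Toric Point}

\begin{prop}\label{prop:image}
Suppose that neither curve has type $\tT$, and that $p$ is odd if both have type $\tG$. Then $\Sigma=V^\perp\cap W$, with $W$ as in Theorem~\ref{thm:B}.
\end{prop}

\begin{proof}
We know that $\Sigma\subset V^\perp$, and we use the generators given by Proposition~\ref{prop:inj}(1).

\emph{Case 1: both curves have type $\tN$.}
Let $M\in U(L)$ with $\chi(M)\ne1$. Lemma~\ref{lem:values}(2) gives $t_i\equiv-a_i$ for both $i$, so $\chi(M)=\gamma$. Hence $\Sigma\subset\langle\gamma\rangle$. Conversely, suppose that $\gamma\in V^\perp$ is not a square. By Lemma~\ref{lem:values}(1) and (2), there are $t_i\in k$ with
\begin{equation}\label{eq:gamma}
h_i(t_i)\equiv\gamma,\qquad t_i\equiv-a_i\qquad(i=1,2).
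\end{equation}
They satisfy \eqref{eq:points}, so $\gamma\in\Sigma$.

\emph{Case 2: $p$ is odd, $E_2$ has type $\tG$, and $v(\gamma)$ is odd.}
The group $k^\times/k^{\times2}$ has order $4$, so $V^\perp\subset\langle-\gamma\rangle^\perp=\langle\gamma\rangle$. Suppose that $\gamma\in V^\perp$. If $E_i$ has type $\tG$, then $a_ib_i$ has even valuation and is orthogonal to $\gamma$, so it is a square. Thus Lemma~\ref{lem:values}(1), together with (2) for a curve of type $\tN$, again provides a solution of \eqref{eq:gamma}. So $\gamma\in\Sigma$.

\emph{Case 3: $p$ is odd, $E_2$ has type $\tG$, and $v(\gamma)$ is even.}
Suppose that $\chi(M)$ has odd valuation for some $M\in U(L)$. By Lemma~\ref{lem:values}(2) and (3), $v_L(t_i)$ and $v_L(a_i)$ have the same parity for both $i$. Then $v_L(t_1t_2)$ is even, which contradicts \eqref{eq:points}. Hence $\Sigma\subset\langle\eps\rangle$.

Conversely, suppose that $\eps\in V^\perp$, and let $L/k$ be unramified of large odd degree. There is $t_1\in L$ with $h_1(t_1)\equiv\eps$ and $t_1\equiv-a_1$. This follows from Lemma~\ref{lem:values}(1) and (2) in type $\tN$, and from (4) in type $\tG$. Applying (4) to $E_2$ with $d\equiv-\gamma\eps$, we find $t_2\in L$ with $h_2(t_2)\equiv\eps$ and $t_2\equiv-a_1\eps$. We obtain $M\in U(L)$ with $\chi(M)=\eps$, and $N_{L/k}(\eps)\equiv\eps$.

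\emph{Case 4: $p=2$, $E_1$ has type $\tN$, and $E_2$ has type $\tG$.}
At $x=-a_1t$, the right side of \eqref{eq:C} equals $-a_1^3th_2(t)$. Let $M\in U(L)$ with $\chi(M)\ne1$. Then $t_1\equiv-a_1$ by Lemma~\ref{lem:values}(2), so
\[
\chi(M)\equiv h_2(t_2)\equiv-a_1t_2 .
\]
Thus $\chi(M)=\delta(R)$ for a point $R\in C(L)$ with $x(R)=-a_1t_2$. The map $\delta$ is a connecting homomorphism in Galois cohomology, so it commutes with corestriction. Hence $N_{L/k}\chi(M)=\delta(\Tr_{L/k}R)\in W$.

Conversely, let $c\in V^\perp\cap W$ be nontrivial. The fibres of $\delta$ are open, so $c=\delta(R)$ for some $R\in C(k)$ with $2R\ne0$. Then $t_2=-x(R)/a_1$ satisfies $h_2(t_2)\equiv-a_1t_2\equiv c$. By Lemma~\ref{lem:values}(1) and (2), there is $t_1\equiv-a_1$ with $h_1(t_1)\equiv c$. So \eqref{eq:points} holds and $c\in\Sigma$.
\end{proof}

\begin{prop}\label{prop:kernel}
Suppose that $V=1$.
\begin{enumerate}
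\item If $p$ is odd and both curves have type $\tG$, then $\ker\chi=0$.
\item If $E_1$ has type $\tN$ and $E_2$ has type $\tN$ or $\tG$, then $\ker\chi=f_*T(A)\cong\Z/2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) It suffices to show that $\alpha(M)=0$ for every $M\in U(L)$. We have $|r_i|=|r_i'|=|r_i-r_i'|$. If $|t_1|<|r_1|$, then $u_1$ is a square. If $|t_1|>|r_1|$, then $t_1t_2\equiv h_1(t_1)\equiv1$. So $u_1\equiv-t_1/r_1\equiv t_2/r_2=1-u_2$, and again $\alpha(M)=0$.

By symmetry we may now assume that $|t_i|=|r_i|$ for both $i$. Since $-\gamma$ is a square, Case 3 above shows that $\chi(M)$ has even valuation. We have $\chi(M)\equiv u_i(1-t_i/r_i')$, where both factors are integral and at least one is a unit. So $u_1$ and $u_2$ have even valuation. As $p$ is odd, $(u_1,u_2)=0$.

(2) By Proposition~\ref{prop:inj}(2), it suffices to find $z\in T(A)$ such that $f_*z$ pairs nontrivially with $\alpha$. The function $x_i$ defines a class $\xi_i\in H^1(E_i,\mu_2)$ which is trivial at the origin. By Proposition~\ref{prop:brauer}, the pullback of $\alpha$ to $\Br(\tilde A)=\Br(A)$ is $(a_1\xi_1,a_2\xi_2)$. For $R_i\in E_i(L)$, let $z\in T(A)$ be the push-forward from $A_L$ of
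\[
[R_1,R_2]-[R_1,O]-[O,R_2]+[O,O].
\]
Corestriction preserves local invariants. So, by bilinearity, the pairing of $f_*z$ with $\alpha$ is the Hilbert symbol $(\xi_1(R_1),\xi_2(R_2))$ over $L$.

Choose $L$ containing $\sqrt{-a_1}$ and $\sqrt{-a_2}$, with ramification index at least $3$ over $k$. If $E_2$ has type $\tG$, we also require it to have good reduction over $L$.

Suppose that $E_i$ has type $\tN$. The annulus $|b_i/4|<|x|<|4a_i|$ in $L$ contains all elements of two consecutive valuations, so it meets every square class. On this annulus $x(x-a_i)(x-b_i)\equiv-a_ix^2\equiv1$. So $\xi_i:E_i(L)\to L^\times/L^{\times2}$ is surjective.

Suppose that $E_2$ has type $\tG$. The kernel of $\xi_2$ on $E_2(L)$ is the image of the dual isogeny $E_2'(L)\to E_2(L)$, where $E_2'=E_2/\langle Q\rangle$. The reductions of these curves are isogenous and so have the same number of points. Hence the two groups have the same volume with respect to N\'eron differentials. The isogeny is two-to-one onto its image, and its Jacobian has absolute value at most $1$. It is therefore not surjective.

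In both cases there is $R_2\in E_2(L)$ with $\xi_2(R_2)\ne1$. Since $\xi_1$ is surjective and the Hilbert symbol is nondegenerate, we can choose $R_1$ so that $(\xi_1(R_1),\xi_2(R_2))\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If one of the curves has type $\tT$, apply Propositions~\ref{prop:toric} and \ref{prop:inj}(2). Otherwise the image of $\chi$ is given by Proposition~\ref{prop:image}. Its kernel and $f_*T(A)$ are given by Propositions~\ref{prop:inj}(2) and \ref{prop:kernel}. The sequence splits because $2A_0(S)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:split}]
We use \eqref{eq:split}. In (1) we have $a_1\equiv a_2\equiv-1$, so $W=1$ and $V=\langle-1,b_1,b_2\rangle$. Moreover $a_i-b_i\equiv a_i$. So $V=1$ if and only if $\pm a_i$, $\pm b_i$ and $\pm(a_i-b_i)$ are squares for both $i$. By $2$-descent, this says that $A[2]\subset2A(k)$, which means that $A[4]$ is rational.

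In (2) we have $a_1\equiv b_1\equiv1$. If $Q$ is toric, then $a_2\equiv b_2\equiv1$ and $V=\langle-1\rangle$. If not, then $a_2\equiv-1$ and $V=\langle a_2b_2\rangle$.
\end{proof}

\section{Example and Application to Conjecture (E)}\label{sec:app}

\subsection{An Example at Every Prime}
Consider the curves
\[
E_1:\ y^2=x(x-9)(x-169),\qquad E_2:\ y^2=x(x-121)(x-169),
\]
with $P=(0,0)$ and $Q=(0,0)$. It is shown in \cite[\S5]{Jak} that $A_0(S_{\Q_{13}})\ne0$. Over every $\Q_p$ we have $\gamma\equiv1$ and $V=\langle-1\rangle$. Theorem~\ref{thm:B} applies at every prime and gives the following groups.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
$p$ & $2$ & $3$ & $5$ & $11$ & $13$ & other\\
\midrule
types & $\tT,\tG$ & $\tN,\tT$ & $\tT,\tG$ & $\tG,\tN$ & $\tN,\tN$ & $\tG,\tG$\\
$A_0(S_{\Q_p})$ & $(\Z/2)^2$ & $\Z/2$ & $(\Z/2)^2$ & $\Z/2$ & $\Z/2$ & $\Z/2$\\
$f_*T(A_{\Q_p})$ & $0$ & $0$ & $0$ & $0$ & $\Z/2$ & $0$\\
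\bottomrule
\end{tabular}
\end{center}

\subsection{Conjecture (E)}
For an abelian group $B$, put $\widehat B=\varprojlim B/N$, where $N$ runs over the positive integers. For $S$ over $\Q$, put
\[
\CH_{0,\mathbb A}(S)=\bigl(\CH_0(S_\R)/N_{\C/\R}\CH_0(S_\C)\bigr)\times\prod_p\CH_0(S_{\Q_p}).
\]
Conjecture (E), in the formulation of \cite{Wit}, asserts that the complex
\[
\widehat{\CH_0(S)}\longrightarrow\widehat{\CH_{0,\mathbb A}(S)}\longrightarrow\Hom(\Br(S),\Q/\Z)
\]
is exact. For the surfaces of Corollary~\ref{cor:E}, we show that the multiples of $[o]$ are the only adelic classes orthogonal to $\Br(S)$.

\begin{proof}[Proof of Corollary \ref{cor:E}]
\emph{Finite places.}
Let $D=m(m+1)n(n+1)$. At an odd prime neither curve has type $\tT$, and $\gamma$ is a unit, so $W\subset\langle\eps\rangle$. If $p\nmid D$, both curves have type $\tG$, and $\chi$ embeds $A_0(S_{\Q_p})$ in $\langle\eps\rangle$. If $p\mid D$, then $V$ contains a class of odd valuation. For such an odd $p$ we get $\eps\notin V^\perp$, so $A_0(S_{\Q_p})=0$ by Theorem~\ref{thm:B}. For $p=2$, the map $\chi$ is injective by Proposition~\ref{prop:inj}.

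\emph{The real place.}
We claim that $S(\R)$ is connected. Since $(-mn,\chi)=0$, the class $\chi$ is trivial at every real point, so $X(\R)$ maps onto $S(\R)$. The space $X(\R)$ is covered by the images of the real points of $\tilde A$ and of its quadratic twist by $-1$. Every connected component of the real locus of $A$, or of its twist, contains a $2$-torsion point. So every component of $X(\R)$ meets one of the sixteen exceptional curves. Consider these curves together with the strict transforms of the images of the eight curves $E_1\times\{R_2\}$ and $\{R_1\}\times E_2$, where $R_i\in E_i[2]$. They form a connected configuration of copies of $\PP^1_\R$ which meet at real points. Hence $X(\R)$ is connected, and the claim follows. By \cite{CTI}, the degree then identifies the real factor of $\CH_{0,\mathbb A}(S)$ with $\Z/2$.

\emph{Reciprocity.}
Let $(z_v)\in\widehat{\CH_{0,\mathbb A}(S)}$ be orthogonal to $\Br(S)$. The groups $A_0(S_{\Q_p})$ are finite, so $z_p\in\widehat\Z[o]\oplus A_0(S_{\Q_p})$. Orthogonality to $\Br(\Q)$ shows that all $z_p$ have the same degree $d\in\widehat\Z$, and that $z_\infty$ has degree $d$ modulo $2$. After subtracting the global class $d[o]$, we may assume that $z_\infty=0$ and $z_p\in A_0(S_{\Q_p})$ for all $p$.

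Put $c_p=\chi(z_p)$ and $c_\infty=1$. For odd $p$, the class $c_p$ is represented by a unit. Orthogonality to $(c,\chi)$ gives $\sum_v(c,c_v)=0$ for all $c\in\Q^\times$. By global duality for $\mu_2$, the family $(c_v)$ comes from a class $c_0\in\Q^\times/\Q^{\times2}$. This class is positive and has even valuation at every odd prime, so it is $1$ or $2$. Since $3\mid D$, it is a square in $\Q_3$, and therefore $c_0=1$. As $\chi$ is injective at every prime, all the $z_p$ vanish.
\end{proof}

\end{document}
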